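\documentclass[12pt]{article}

\usepackage[centertags,sumlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\noindent
{\Large\bf On the capacities of Markov processes having the same polar sets}

\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\small{\bf Abstract.}
We prove a Radon--Nikodym theorem for the capacities of two arbitrary Borel right processes. Every set which is almost surely avoided by $X$ is almost surely avoided by $Y$ if and only if the state space is a countable union of Borel sets on each of which the capacity of $Y$ is bounded by a multiple of the capacity of $X$. No duality, sector condition or Green function is required. For L\'evy processes a single constant suffices: the inclusion of the essentially polar sets is equivalent to a linear inequality between the capacities, and to an inequality between the energies of positive measures. This turns the comparison theorem of Orey, Kanda and Hawkes into a necessary and sufficient criterion. We deduce that a L\'evy process on $\R^d$ has the essentially polar sets of the isotropic $\alpha$-stable process, $\alpha<d$, if and only if its exponent is sectorial and of exact order $\alpha$. A further application is a criterion for standardness, and for the quasi-regularity of generalized Dirichlet forms, which involves no comparison of forms.}

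\section{Introduction}\label{1}

A Markov process measures the size of a set in two ways. The qualitative one is whether the set is hit at all, and it leads to the {\it polar sets}. The quantitative one is the probability of hitting it, and it leads to the {\it capacity}. Much of the potential theory of non-symmetric processes is obtained by comparing these objects with those of a better understood process.

L. Beznea and G. Trutnau \cite{BT} used such a comparison to carry the theorem of P.J. Fitzsimmons \cite{Fi01} on the quasi-regularity of semi-Dirichlet forms over to the generalized (non-sectorial) Dirichlet forms of \cite{St}. They work with two separate hypotheses: $(A1)$, the equality of the polar sets, and $(A2)$, a continuity relation between the capacities. They also point out that no general statement is available on the equivalence between the capacity of a generalized Dirichlet form and that of its sectorial part. For L\'evy processes the comparison problem goes back to S. Orey \cite{Or}. By his work and that of M. Kanda \cite{Ka} and J. Hawkes \cite[Theorem 3.3]{Ha}, the pointwise inequality
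\begin{equation}\label{okh}
\re\frac{1}{1+\psi_X}\le c\,\re\frac{1}{1+\psi_Y}
\end{equation}
between two exponents implies $\Ca^Y\le c'\Ca^X$, and hence that every essentially polar set of $X$ is essentially polar for $Y$. This is the usual direction of the argument: an estimate is proved first, and a statement on polar sets is read off from it. We ask about the opposite direction. What does the mere inclusion of the polar sets say about two processes?

Our main result is that it always comes from a linear estimate. Let $C^X$ and $C^Y$ be the hitting capacities of two Borel right processes on $E$, with arbitrary initial distributions. Then every $C^X$-null set is $C^Y$-null if and only if there are Borel sets $E_n$ with union $E$ such that
\[
C^Y(A)\le n\,C^X(A)\qquad\mbox{for all Borel sets }A\subset E_n
\]
(Theorem \ref{RN}). For processes which do not move this is the Radon--Nikodym theorem. For general Choquet capacities it is false (Remark \ref{remRN}). We derive it from a min-max formula (Theorem \ref{minmax}) in which $C^X$ is replaced by any outer regular, countably subadditive set function.

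In subsection \ref{3.1} we treat L\'evy processes, for which the decomposition disappears. Every essentially polar set of $X$ is essentially polar for $Y$ if and only if $\Ca^Y\le c\Ca^X$, and also if and only if (\ref{okh}) holds, for some constant, after integration against $|\widehat\rho|^2$ for every {\it positive} finite measure $\rho$ (Theorem \ref{levy}). Nothing is assumed about the two exponents. In subsection \ref{3.2} we use this to determine all L\'evy processes having the essentially polar sets of the isotropic $\alpha$-stable process, $\alpha<d$. They are exactly those for which both $\re\psi(\xi)$ and $|\psi(\xi)|$ are of order $|\xi|^\alpha$ at infinity (Theorem \ref{stable}). Here the sector condition is thus a consequence of having the same polar sets. In subsection \ref{3.3} we return to the question of \cite{BT}. We show that a right process with left limits is standard as soon as it has the same nests as a semi-Dirichlet form without regular points (Theorem \ref{standard}). The hypotheses $(B2)$, $(C1)$ and $(C2)$ of \cite{BT}, which compare fine topologies and forms, are not needed there.

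Some special cases and relatives of the main result are known. For radial kernels, sets which distinguish two capacities, or a capacity and a Hausdorff measure, are obtained by Cantor constructions (see \cite{Ta}, \cite{Ca}). W. Hansen and I. Netuka \cite{HN} construct very small sets which are hit with full probability. The case where one of the two set functions is a measure was studied by G. Mokobodzki \cite{Mo} and in \cite{DFM}; see also \cite{FK} on Choquet's dichotomy. Processes with {\it equal} capacities are the subject of \cite{Fi99}. To our knowledge, the implication from polar sets to capacities has not been obtained before for general right processes, or for general L\'evy processes.

The proof is given in section \ref{2}. No geometry is available for a Cantor construction, and its role is taken by a uniform growth property of hitting probabilities (Lemma \ref{hull}). Every set $W$ has a slightly larger hull such that adding to $W$ any set $A$ outside the hull increases the capacity by a fixed fraction of the capacity of $A$. This is a quantitative form of the property called stability in \cite{Za}. We obtain it by time reversal, in the spirit of \cite{CW}. The last step of the proof is the compactness argument used for capacitability by M. Sion \cite{Si}.

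\section{Domination properties}\label{2}

Throughout, $E$ is a metrizable Lusin space with Borel $\sigma$-algebra $\cb$. Let $Y=(\Omega,\mathcal F,\mathcal F_t,Y_t,\theta_t,\PP^x)$ be a Borel right process on $E$, with cemetery $\Delta$ and lifetime $\zeta$. Functions on $E$ vanish at $\Delta$. We denote by $\tau$ an independent exponential time of mean one, and by $D_A=\inf\{t\ge0\,|\,Y_t\in A\}$ the entry time of $A$. For a measure $\lambda$ on $E$ and $A\in\cb$ put
\[
\Omega_A:=\{D_A<\tau\},\qquad C_\lambda(A):=\PP^\lambda(\Omega_A)=\EE^\lambda(e^{-D_A}).
\]
We write $C^Y_\lambda$ if the process has to be specified. In the notation of \cite{BT}, $C_\lambda(A)=\lambda(R^A_11)$. A set is called {\it null} (or {\it $Y$-null}) if it is contained in a Borel set $A$ with $C_\lambda(A)=0$, that is, if it is $\lambda$-polar and $\lambda$-negligible.

The set function $C_\lambda$ is increasing, countably subadditive and continuous along increasing sequences. For finite $\lambda$ we use the following standard facts (see \cite[Section 12]{Ge}, \cite{Sh}, and \cite[Proposition 1.6.3]{BB}).
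\begin{itemize}
\item[(F1)] For every $A\in\cb$ there is an increasing sequence of compact sets $K_n\subset A$ such that $\bigcup_n\Omega_{K_n}=\Omega_A$ $\PP^\lambda$-a.s.
\item[(F2)] There is a metrizable Lusin topology on $E$ with Borel $\sigma$-algebra $\cb$, namely a {\it Ray topology}, such that $C_\lambda(A)=\inf\{C_\lambda(G)\,|\,G\supset A,\ G\mbox{ Ray open}\}$ for all $A\in\cb$.
\item[(F3)] The $1$-excessive functions and the functions $x\mapsto\PP^x(\Omega_A)$, $A\in\cb$, are nearly Borel. In particular they agree with Borel functions outside null sets.
\end{itemize}

We begin with a Hahn decomposition for two initial measures. If $Y$ has a Green function, one should think of $H$ as the set where the potential of $\lambda_1$ is at least that of $\lambda_2$. The lemma is closely related to the fine domination principle of \cite{FG}. We give a direct proof.

\begin{lemma}\label{hahn}
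Let $\lambda_1,\lambda_2$ be finite measures on $E$. There is $H\in\cb$ such that for all $A\in\cb$
\[
C_{\lambda_1}(A)\ge C_{\lambda_2}(A)\ \mbox{ if }A\subset H,\qquad
C_{\lambda_1}(A)\le C_{\lambda_2}(A)\ \mbox{ if }A\subset E\setminus H.
\]
\end{lemma}

\begin{proof}
In this proof $Y$ denotes the process killed at $\tau$, in its canonical realization. It is a Borel right process with $\zeta<\infty$, its potential kernel $V$ satisfies $V1\le1$, and $\Omega_A=\{D_A<\infty\}$. We may assume that $\lambda:=\lambda_1+\lambda_2$ is a probability, and we write $\PP=\PP^\lambda$. Choose Borel densities with values in $[-1,1]$,
\[
z=\frac{d(\lambda_1-\lambda_2)}{d\lambda},\qquad h=\frac{d(\lambda_1V-\lambda_2V)}{d(\lambda V)},
\]
and put $Z:=z(Y_0)$. Then $C_{\lambda_1}(A)-C_{\lambda_2}(A)=\EE(Z;\Omega_A)$, and for bounded Borel $g$
\begin{equation}\label{dens}
\EE\int_0^\zeta(Z-h(Y_t))\,g(Y_t)\,dt=0.
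\end{equation}

Define the reversed process by $\widehat Y_s:=Y_{\zeta-s}$ for $0<s\le\zeta$ and $\widehat Y_s:=\Delta$ for $s>\zeta$. It is left continuous. Let $\cg^0_s:=\sigma(\widehat Y_r;\,0<r\le s)$, let $(\cg_s)$ be the usual augmentation, and let $M$ be a c\`adl\`ag version of the martingale $\EE(Z\,|\,\cg_s)$.

Let $F$ be bounded and $\cg^0_r$-measurable, and let $\varphi=1_{(r,r']}$, where $0<r<r'$. If $\zeta-t>r$, then $F=F\circ\theta_t$. Hence, substituting $s=\zeta-t$,
\[
\EE\int_0^\zeta\varphi(s)F\,(Z-h(\widehat Y_s))\,ds
=\EE\int_0^\zeta(Z-h(Y_t))\,(\varphi(\zeta)F)\circ\theta_t\,dt=0,
\]
by the Markov property and (\ref{dens}) with $g(x)=\EE^x(\varphi(\zeta)F)$. Since $\{s\le\zeta\}=\{\widehat Y_s\ne\Delta\}\in\cg_s$, we may replace $Z$ on the left by $M_s$, and then by $M_{s-}$. The process $(M_{s-}-h(\widehat Y_s))1_{\{s\le\zeta\}}$ is $(\cg_s)$-predictable, and the processes $\varphi(s)F$ generate the predictable $\sigma$-algebra up to $\PP\otimes ds$-negligible sets. So this process vanishes $\PP\otimes ds$-a.e. In other words, almost surely $h(Y_t)=M_{(\zeta-t)-}$ for a.e. $t<\zeta$.

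We now choose a version of $h$ for which this holds at every $t$. Put
\[
\Phi:=\limsup_{n\to\infty}\,n\int_0^{1/n}h(Y_r)\,dr,\qquad \bar h(x):=\EE^x(\Phi).
\]
The function $\bar h$ is Borel. As $t\mapsto M_{(\zeta-t)-}$ is right continuous on $[0,\zeta)$, almost surely $\Phi\circ\theta_t=M_{(\zeta-t)-}$ for all $t\in[0,\zeta)$. Thus $(\Phi\circ\theta_t)_{t\ge0}$ is a.s. right continuous. It is adapted to the usual filtration of $Y$, hence optional. By the zero-one law, $\Phi=\bar h(x)$ $\PP^x$-a.s. for every $x$. By the strong Markov property, $\Phi\circ\theta_T=\bar h(Y_T)$ a.s. on $\{T<\infty\}$ for every stopping time $T$. The optional section theorem shows that $\Phi\circ\theta_t$ and $\bar h(Y_t)$ are indistinguishable. Consequently, almost surely
\begin{equation}\label{proj}
M_{s-}=\bar h(\widehat Y_s)\qquad\mbox{for all }0<s\le\zeta.
\end{equation}

Let $A\in\cb$ and $\varepsilon>0$. The set $\{(s,\omega)\,|\,s>0,\ \widehat Y_s(\omega)\in A\}$ is $(\cg_s)$-predictable and its projection on $\Omega$ is $\Omega_A$. By the predictable section theorem \cite{DM} there is a predictable time $S>0$ such that $\widehat Y_S\in A$ on $\{S<\infty\}$ and $\PP(\Omega_A\setminus\{S<\infty\})<\varepsilon$. By predictable stopping and (\ref{proj}),
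\[
\EE(Z;S<\infty)=\EE(M_{S-};S<\infty)=\EE(\bar h(\widehat Y_S);S<\infty).
\]
The left-hand side differs from $\EE(Z;\Omega_A)$ by at most $\varepsilon$. The assertion follows with $H:=\{\bar h\ge0\}$.
\end{proof}

From now on $\lambda$ is a fixed probability on $E$, and we write $C=C_\lambda$ and $\PP=\PP^\lambda$.

\begin{lemma}\label{hull}
Let $W\in\cb$ and $0<\delta<1$. There is a Borel set $\widetilde W\supset W$ such that
\begin{itemize}
\item[(i)] $C(\widetilde W)\le C(W)+2\delta$;
\item[(ii)] $\PP(\Omega_A\setminus\Omega_W)\ge\delta^2C(A)$ for every Borel set $A\subset E\setminus\widetilde W$.
\end{itemize}
\end{lemma}

\begin{proof}
The hull has two parts. The first consists of the points which are likely to be visited after $W$. Let $\lambda':=\PP(Y_{D_W}\in\cdot\,;\Omega_W)$. By the strong Markov property,
\begin{equation}\label{after}
C_{\lambda'}(A)=\PP(Y_t\in A\mbox{ for some }t\mbox{ with }D_W\le t<\tau).
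\end{equation}
Let $H$ be given by Lemma \ref{hahn} for $\lambda_1=\lambda'$ and $\lambda_2=(1-\delta)\lambda$. Then
$(1-\delta)C(H)\le C_{\lambda'}(H)\le\PP(\Omega_H\cap\Omega_W)$, so $\PP(\Omega_H\setminus\Omega_W)\le\delta$.

The second part consists of the points from which $W$ is likely to be visited. Let $e(x):=\PP^x(\Omega_W)$. By (F3) there is a Borel set $H'$ which contains $\{e\ge1-\delta\}$ and differs from it by a null set. Note that $W\subset H'$. For compact $K\subset H'$, the strong Markov property at $D_K$ gives $\PP(\Omega_K\setminus\Omega_W)\le\delta$. By (F1), $\PP(\Omega_{H'}\setminus\Omega_W)\le\delta$. Hence $\widetilde W:=H\cup H'$ satisfies $(i)$.

Let $K\subset E\setminus\widetilde W$ be compact. Since $K\cap H=\emptyset$, (\ref{after}) gives
\[
\PP(\Omega_K\cap\{D_K<D_W\})\ge C(K)-C_{\lambda'}(K)\ge\delta\,C(K).
\]
On this event $Y_{D_K}\in K$, and $1-e>\delta$ on $K$. The strong Markov property at $D_K$ yields $\PP(\Omega_K\setminus\Omega_W)\ge\delta^2C(K)$. Now $(ii)$ follows from (F1).
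\end{proof}

\begin{defn}
A {\rm gauge} is an increasing, countably subadditive function $\gamma:\cb\to[0,\infty]$ with $\gamma(\emptyset)=0$ for which there is a second countable topology $\mathcal S\subset\cb$ such that
\[
\gamma(A)=\inf\{\gamma(G)\,|\,A\subset G\in\mathcal S\},\qquad A\in\cb.
\]
A set $B\in\cb$ is {\rm dominated} (by $\gamma$) if there is $n\in\N$ such that $C(A)\le n\gamma(A)$ for all Borel sets $A\subset B$. The family of all countable unions of dominated sets is denoted by $\ci$.
\end{defn}

No relation between $\mathcal S$ and $Y$ is required. Every finite measure is a gauge. By (F2), so is $C^X_{\lambda'}$ for every Borel right process $X$ on $E$ and every finite measure $\lambda'$.

We fix a gauge $\gamma$. The family $\ci$ is a $\sigma$-ideal of $\cb$ and contains the Borel null sets. Put
\[
C^*(B):=\inf\{C(B\setminus I)\,|\,I\in\ci\},\qquad B\in\cb,
\]
and call $B$ {\it pure} if $C^*(B)=C(B)$. Equivalently, $\Omega_{B\setminus I}=\Omega_B$ a.s. for each $I\in\ci$.

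\begin{rem}\label{pure}
\begin{itemize}
\item[(a)] The infimum defining $C^*(B)$ is attained at the union $I$ of a minimizing sequence, and then $B\setminus I$ is pure.
\item[(b)] A countable union of pure sets is pure. If $B$ is pure and $I\in\ci$, then $B\setminus I$ is pure. Both facts are clear from the description by events.
\item[(c)] If $B_k\nearrow B$, then $C^*(B_k)\nearrow C^*(B)$. Indeed, a single $I\in\ci$ attains the infimum for $B$ and for all $B_k$.
\end{itemize}
\end{rem}

\begin{lemma}\label{bad}
Let $B\in\cb\setminus\ci$ and $\eta>0$. Then $B$ contains a pure set $A$ with $\gamma(A)<\eta\,C(A)$.
\end{lemma}

\begin{proof}
Let $\mathcal S_o$ be the family of finite unions of members of a countable base of $\mathcal S$. For $G\in\mathcal S_o$ choose $I_G\in\ci$ such that $(B\cap G)\setminus I_G$ is pure, and put $B':=B\setminus\bigcup_{G\in\mathcal S_o}I_G$. By Remark \ref{pure}$(b)$, $B'\cap G$ is pure for every $G\in\mathcal S_o$.

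Since $B'\notin\ci$, there is a Borel set $A_o\subset B'$ with $\gamma(A_o)<\eta C(A_o)$. Choose $O\in\mathcal S$ containing $A_o$ with $\gamma(O)<\eta C(A_o)\le\eta C(B'\cap O)$. Let $G_k\in\mathcal S_o$ increase to $O$. For large $k$ the set $A:=B'\cap G_k$ satisfies $\gamma(A)\le\gamma(O)<\eta C(A)$.
\end{proof}

The sets provided by Lemma \ref{bad} may have a very small capacity. Lemma \ref{hull} allows us to put many of them together without losing control of the ratio $\gamma/C$.

\begin{prop}\label{thin}
For $B\in\cb$ and $0<\delta<1$ there is a Borel set $W\subset B$ with
\[
\gamma(W)\le\delta\qquad\mbox{and}\qquad C^*(W)\ge C^*(B)-2\delta.
\]
\end{prop}

\begin{proof}
We choose pure sets $A_\iota\subset B$ by recursion on the countable ordinals. Put $W_\iota:=\bigcup_{\kappa<\iota}A_\kappa$ and let $\widetilde W_\iota$ be given by Lemma \ref{hull}. If $B\setminus\widetilde W_\iota\in\ci$, we stop. Otherwise we choose by Lemma \ref{bad} a pure set $A_\iota\subset B\setminus\widetilde W_\iota$ with $\gamma(A_\iota)<\delta^3C(A_\iota)$.

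The events $\Omega_{A_\iota}\setminus\Omega_{W_\iota}$ are pairwise disjoint, and they have probabilities at least $\delta^2C(A_\iota)>0$. Hence the recursion stops at a countable ordinal $\iota_o$, and $\sum_\iota C(A_\iota)\le\delta^{-2}$. The set $W:=W_{\iota_o}$ is pure, and $\gamma(W)\le\delta^3\sum_\iota C(A_\iota)\le\delta$. Since $B\setminus\widetilde W\in\ci$,
\[
C^*(B)\le C(\widetilde W)\le C(W)+2\delta=C^*(W)+2\delta.\qedhere
\]
\end{proof}

\begin{thm}\label{minmax}
Let $Y$ be a Borel right process, $\lambda$ a finite measure and $\gamma$ a gauge on $E$. Then for every $B\in\cb$
\[
\max\{C_\lambda(N)\,|\,N\in\cb,\ N\subset B,\ \gamma(N)=0\}=\min\{C_\lambda(B\setminus I)\,|\,I\in\ci\}.
\]
In particular, $B$ is a countable union of dominated sets if and only if every Borel set $N\subset B$ with $\gamma(N)=0$ is null.
\end{thm}

\begin{proof}
We may assume that $\lambda$ is a probability. If $N\subset B$, $\gamma(N)=0$ and $I\in\ci$, then $C(N\cap I)=0$, so $C(N)\le C(B\setminus I)$. For the converse it suffices to find, for each $c$ with $0<c<C^*(B)$, a Borel set $N\subset B$ with $\gamma(N)=0$ and $C(N)\ge c$. A countable union of such sets then attains the maximum.

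We endow $E$ with a Ray topology as in (F2). Every Borel set is the image of a closed subset of $\N^\N$ under a continuous bijection with Borel inverse \cite[13.7 and 15.2]{Ke}. We construct Borel sets $B=B_0\supset W_1\supset B_1\supset W_2\supset\cdots$, on all of which $C^*>c$. Given $B_{n-1}$, Proposition \ref{thin} provides $W_n\subset B_{n-1}$ with $\gamma(W_n)\le1/n$ and $C^*(W_n)>c$. Choose a closed set $\Sigma_n\subset\N^\N$ and a continuous bijection $\phi_n:\Sigma_n\to W_n$. By Remark \ref{pure}$(c)$ there is $k_n\in\N$ such that
\[
B_n:=\{x\in W_n\,|\,\phi_j^{-1}(x)(i)\le k_n\mbox{ for all }i,j\le n\}
\]
satisfies $C^*(B_n)>c$. Put $N:=\bigcap_nW_n$. Then $\gamma(N)=0$.

We claim that every open set $G\supset N$ contains some $B_n$. Otherwise choose $x_n\in B_n\setminus G$. For fixed $i,j$ we have $\phi_j^{-1}(x_n)(i)\le k_{i\vee j}$ whenever $n\ge i\vee j$. So there is a subsequence along which, for every $j$, $\phi_j^{-1}(x_n)$ converges to some $\sigma_j\in\Sigma_j$. Along it $x_n\to\phi_j(\sigma_j)\in W_j$ for every $j$. The limit therefore belongs to $N$. It also belongs to the closed set $E\setminus G$, which is a contradiction.

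Thus $C(G)>c$ for every open $G\supset N$, and $C(N)\ge c$ by (F2). The last assertion of the theorem follows because $\ci$ contains the Borel null sets.
\end{proof}

\begin{thm}\label{RN}
Let $X$ and $Y$ be Borel right processes on $E$, let $\lambda'$ and $\lambda$ be finite measures, and let $B\in\cb$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] Every compact set $K\subset B$ with $C^X_{\lambda'}(K)=0$ satisfies $C^Y_\lambda(K)=0$.
\item[(ii)] There are Borel sets $E_n\nearrow B$ such that $C^Y_\lambda(A)\le n\,C^X_{\lambda'}(A)$ for all $n$ and all Borel sets $A\subset E_n$.
\end{itemize}
In particular, $X$ and $Y$ have the same null sets if and only if there are Borel sets $E_n\nearrow E$ such that
\[
n^{-1}C^X_{\lambda'}(A)\le C^Y_\lambda(A)\le n\,C^X_{\lambda'}(A)\qquad\mbox{for all Borel sets }A\subset E_n.
\]
\end{thm}

\begin{proof}
Clearly $(ii)$ implies $(i)$. If $(i)$ holds, then by (F1) it holds for all Borel subsets of $B$. By Theorem \ref{minmax} with $\gamma=C^X_{\lambda'}$, $B$ is a countable union of dominated sets. Finite unions of dominated sets are dominated, so $(ii)$ follows after relabelling, with repetitions and empty sets allowed. For the last assertion, intersect the two sequences obtained for $(X,Y)$ and $(Y,X)$.
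\end{proof}

\begin{rem}\label{remRN}
\begin{itemize}
\item[(a)] If both processes have constant paths, then $C^X_{\lambda'}=\lambda'$ and $C^Y_\lambda=\lambda$. So the countable decomposition cannot be avoided in general.
\item[(b)] The theorem is not a statement about Choquet capacities in general. Lebesgue measure on $[0,1]$ and its square root are strongly subadditive capacities with the same null sets, but they are not comparable on the subsets of any set of positive measure.
\end{itemize}
\end{rem}

\section{Applications}\label{3}

\subsection{On the comparison problem for L\'evy processes}\label{3.1}

We first translate inequalities between capacities into inequalities between resolvents. Let $X$ and $Y$ be Borel right processes with a common $\sigma$-finite invariant measure $m$, and let $U$ and $V$ be their $1$-potential kernels. Put $\Ca^X:=C^X_m$ and $\Ca^Y:=C^Y_m$. Let $\mathcal K$ be the cone of bounded, $m$-integrable, non-negative Borel functions. Part $(i)$ of the next result is a probabilistic version of the capacitary strong type inequality (cf. \cite{Hs}), and part $(ii)$ is the usual second moment argument.

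\begin{prop}\label{energy}
\begin{itemize}
\item[(i)] If $\Ca^Y\le c\Ca^X$ on $\cb$, then $m(fUf)\le16c\,m(fVf)$ for all $f\in\mathcal K$.
\item[(ii)] If $m(fUf)\le c\,m(fVf)$ for all $f\in\mathcal K$, then $\Ca^Y(G)\le2c\Ca^X(G)$ for all open sets $G$.
\end{itemize}
\end{prop}

\begin{proof}
For $f\in\mathcal K$ let $L^X_f:=\int_0^\tau f(X_t)\,dt$. Since $mU=m$,
\begin{equation}\label{mom}
\EE^m(L^X_f)=m(f),\qquad\EE^m\big((L^X_f)^2\big)=2m(fUf),
\end{equation}
and likewise for $Y$.

$(i)$ Let $u:=Uf$. In the filtration of the killed process, $u(X_t)1_{\{t<\tau\}}$ is bounded by the martingale with terminal value $L^X_f$. Doob's inequality under each $\PP^x$ and (\ref{mom}) give
\begin{align*}
\EE^m\Big(\sup_{t<\tau}u(Y_t)^2\Big)&=\int_0^\infty2s\Ca^Y(\{u>s\})\,ds\le c\int_0^\infty2s\Ca^X(\{u>s\})\,ds\\
&=c\,\EE^m\Big(\sup_{t<\tau}u(X_t)^2\Big)\le8c\,m(fu).
\end{align*}
Therefore
\[
m(fu)=\EE^m(L^Y_{fu})\le\EE^m\Big(L^Y_f\,\sup_{t<\tau}u(Y_t)\Big)\le\big(2m(fVf)\big)^{1/2}\big(8c\,m(fu)\big)^{1/2}.
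\]
As $m(fu)<\infty$, the assertion follows.

$(ii)$ Choose an increasing sequence $g_n\in\mathcal K$ which vanishes off $G$ and tends to $\infty$ on $G$. Put
\[
v_n(x):=1-\EE^x\big(\exp(-L^Y_{g_n})\big),\qquad f_n:=g_n(1-v_n).
\]
The Feynman--Kac formula gives $Vf_n=v_n\le1$. Since $G$ is open and $Y$ is right continuous, $m(f_n)=m(v_n)\nearrow\Ca^Y(G)$. The variable $L^X_{f_n}$ vanishes unless $X$ enters $G$ before $\tau$. By (\ref{mom}) and the Cauchy--Schwarz inequality,
\[
m(f_n)^2\le2m(f_nUf_n)\Ca^X(G)\le2c\,m(f_n)\Ca^X(G).
\]
It remains to let $n\to\infty$.
\end{proof}

Let now $X$ be a L\'evy process on $\R^d$ with exponent $\psi_X$, so that $\EE^0(e^{i\langle\xi,X_t\rangle})=e^{-t\psi_X(\xi)}$, and let $m$ be Lebesgue measure. Then $\Ca^X$ is the usual $1$-capacity, and its null sets are the {\it essentially polar} sets (see \cite[Chapter II]{Be}). If $X$ has resolvent densities, these are just the polar sets. With $\mathcal R:=\{X_t\,|\,t<\tau\}$, Fubini's theorem gives
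\begin{equation}\label{sausage}
\Ca^X(A)=\EE^0\big(m(A-\mathcal R)\big).
\end{equation}
If $Q$ is a closed ball centred at $0$, the strong Markov property gives $\Ca^X(Q)\,U(0,Q)\le m(2Q)$, so bounded sets have finite capacity. By quasi-left continuity, the capacity of a compact set is then the infimum of the capacities of its open neighbourhoods. The capacity of a Borel set is the supremum of those of its compact subsets.

\begin{thm}\label{levy}
Let $X$ and $Y$ be arbitrary L\'evy processes on $\R^d$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] Every compact set which is essentially polar for $X$ is essentially polar for $Y$.
\item[(ii)] There is $c<\infty$ such that $\Ca^Y(A)\le c\Ca^X(A)$ for all Borel sets $A\subset\R^d$.
\item[(iii)] There is $c<\infty$ such that for all finite positive measures $\rho$ on $\R^d$
\[
\int|\widehat\rho(\xi)|^2\re\frac{1}{1+\psi_X(\xi)}\,d\xi\le c\int|\widehat\rho(\xi)|^2\re\frac{1}{1+\psi_Y(\xi)}\,d\xi.
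\]
\end{itemize}
\end{thm}

\begin{proof}
For $f\in\mathcal K$ we have $m(fUf)=(2\pi)^{-d}\int|\widehat f|^2\re(1+\psi_X)^{-1}d\xi$, and similarly for $Y$. Convolution with Gaussian densities and monotone convergence show that $(iii)$ is equivalent to $m(fUf)\le c\,m(fVf)$ on $\mathcal K$. So $(ii)$ and $(iii)$ are equivalent by Proposition \ref{energy} and the regularity properties just recalled. Clearly $(ii)$ implies $(i)$.

Assume $(i)$. Let $Q$ be the closed unit ball and $\lambda':=\PP^m(X_{D_Q}\in\cdot\,;D_Q<\tau)$. This is a finite measure, and $\Ca^X=C^X_{\lambda'}$ on the subsets of $Q$. The same construction applies to $Y$. We use Theorem \ref{RN} with $B=Q$. One of the sets $E_n$ has positive Lebesgue measure, so there are $n\in\N$ and a compact set $F$ with $m(F)>0$ such that $\Ca^Y\le n\Ca^X$ on the Borel subsets of $F$. By translation invariance this holds on the subsets of every $F+x$.

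Let $A$ be compact. The range $\mathcal R$ meets $A\cap(F+x)$ if and only if $x\in(\mathcal R\cap A)-F$. Hence
\[
\int\Ca^X(A\cap(F+x))\,dx=\EE^m\big(m((\mathcal R\cap A)-F)\big).
\]
The right-hand side is at least $m(F)\Ca^X(A)$. On the other hand, $\mathcal R\cap A$ is contained in $\{X_t\,|\,D_A\le t<\tau\}$. By the strong Markov property and (\ref{sausage}), the right-hand side is therefore at most $\Ca^X(F)\Ca^X(A)$. Using the lower bound for $Y$ and the upper bound for $X$, we get
\[
m(F)\Ca^Y(A)\le\int\Ca^Y(A\cap(F+x))\,dx\le n\Ca^X(F)\Ca^X(A).
\]
This is $(ii)$ for compact sets, and hence for all Borel sets.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(a)] By (\ref{sausage}), two L\'evy processes have the same essentially polar sets if and only if the mean volumes of their sausages are comparable, uniformly over all shapes $A$. In the language of \cite{Pe}, their ranges up to time $\tau$, started from Lebesgue measure, are then intersection-equivalent.
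\item[(b)] For translation invariant forms, Theorem \ref{levy} decides when the capacity of a generalized Dirichlet form is equivalent to that of its symmetric part (cf. the discussion preceding \cite[Theorem 3.3]{BT}). Since $\re(1+\psi)^{-1}\le(1+\re\psi)^{-1}$, the processes with exponents $\psi$ and $\re\psi$ have the same essentially polar sets, or equivalently comparable capacities, if and only if for some $c$
\[
\int\frac{|\widehat\rho|^2}{1+\re\psi}\,d\xi\le c\int|\widehat\rho|^2\re\frac1{1+\psi}\,d\xi
\]
for all positive $\rho$. The same inequality for all signed $\rho$ is the sector condition $|1+\psi|\le\sqrt c\,(1+\re\psi)$.
\end{itemize}
\end{rem}

\subsection{Processes having the polar sets of a stable process}\label{3.2}

The isotropic $\alpha$-stable process is the L\'evy process with exponent $|\xi|^\alpha$. In the next theorem the implication $(ii)\Rightarrow(i)$ is due to Kanda and Hawkes (\cite{Ka}, \cite{Ha}); our contribution is the converse. We write $a\asymp b$ if $a/b$ lies between two positive constants.

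\begin{thm}\label{stable}
Let $0<\alpha\le2$ and $\alpha<d$. For a L\'evy process $X$ on $\R^d$ with exponent $\psi$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $X$ has the same essentially polar sets as the isotropic $\alpha$-stable process.
\item[(ii)] There is $c<\infty$ such that $c^{-1}|\xi|^\alpha\le\re\psi(\xi)\le|\psi(\xi)|\le c|\xi|^\alpha$ for all large $|\xi|$.
\end{itemize}
In particular $(i)$ implies the sector condition. For $d\ge3$, $X$ has the essentially polar sets of Brownian motion if and only if its Gaussian covariance matrix is non-singular.
\end{thm}

\begin{proof}
Put $w:=\re(1+\psi)^{-1}$ and $v(\xi):=(1+|\xi|^\alpha)^{-1}$. If $(ii)$ holds, then $w\asymp v$, and $(i)$ follows from Theorem \ref{levy}. The statement on Brownian motion is the case $\alpha=2$, because the non-Gaussian part of $\psi$ is $o(|\xi|^2)$.

Assume $(i)$. By Theorem \ref{levy} there is $\kappa<\infty$ such that for all finite positive measures $\rho$
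\begin{equation}\label{two}
\kappa^{-1}\int v|\widehat\rho|^2\,d\xi\le\int w|\widehat\rho|^2\,d\xi\le\kappa\int v|\widehat\rho|^2\,d\xi.
\end{equation}
Below, $c$ and $c_i$ are positive constants which do not depend on $R$, $n$, $r$, $t$ or $\delta$.

\smallskip
{\it Step 1: the upper bound.} For $R\ge1$ put $q:=MR^\alpha$, with $M$ to be chosen, and
\[
g(\xi):=e^{-|\xi|^2/R^2},\qquad\chi(\xi):=\frac{q^2}{|q+1+\psi(\xi)|^2}\le1.
\]
Both $g$ and $\chi g$ are of the form $|\widehat\rho|^2$ with $\rho\ge0$, since $q/(q+1+\psi)$ is the Fourier transform of $q$ times the $(q+1)$-potential measure of $X$. We have
\[
1-\chi\le1-\big(1+|1+\psi|/q\big)^{-2}\le2|1+\psi|/q
\]
and $w\le|1+\psi|^{-1}$, so $w(1-\chi)\le2/q$. Applying (\ref{two}) twice, we get
\[
c_1R^{d-\alpha}\le\kappa^{-1}\!\int vg\le\int wg\le\int w\chi g+\frac2q\int g\le\kappa\int v\chi g+\frac{2\pi^{d/2}}{M}R^{d-\alpha}.
\]
Fix $M:=4\pi^{d/2}/c_1$. The substitution $\xi=R\eta$ gives
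\[
\int\chi(R\eta)\,|\eta|^{-\alpha}e^{-|\eta|^2}\,d\eta\ge\frac{c_1}{2\kappa}.
\]
Since $\alpha<d$, the weight in this integral is integrable. So there are $\ell\ge1$ and $c_2>0$, independent of $R$, such that the set
\[
S:=\{\eta\,|\ |\eta|\le\ell,\ \chi(R\eta)\ge c_2\}
\]
has measure at least $c_2$. Because $|\psi|\le|q+1+\psi|$, the exponent $\psi_R(\eta):=R^{-\alpha}\psi(R\eta)$ is bounded in modulus by $M/\sqrt{c_2}$ on $S$.

For $x\ne0$ and $0<\varepsilon<1$, the points $|\eta|\le\ell$ with $1-\cos\langle x,\eta\rangle<\varepsilon(1\wedge|x|^2)$ lie in at most $c(1+|x|)$ slabs of width $c\sqrt\varepsilon\,(1\wedge|x|)/|x|$. They thus form a set of measure at most $c\sqrt\varepsilon$. Taking $\varepsilon$ small we obtain, for all $x\in\R^d$,
\begin{equation}\label{cos}
\int_S(1-\cos\langle x,\eta\rangle)\,d\eta\ge c_3(1\wedge|x|^2),\qquad\int_S\langle x,\eta\rangle^2d\eta\ge2c_3|x|^2,
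\end{equation}
where the second inequality follows from the first by homogeneity. Let $(a_R,\Gamma_R,\Pi_R)$ be the drift, covariance matrix and L\'evy measure of $\psi_R$, with truncation at $|x|=1$. Integrating $\re\psi_R$ over $S$ and using (\ref{cos}), we see that $\Gamma_R$ and $\int(1\wedge|x|^2)\,\Pi_R(dx)$ are bounded uniformly in $R$. By the L\'evy--Khintchine formula $\langle a_R,\eta\rangle$ is then uniformly bounded on $S$, and so $a_R$ is bounded by (\ref{cos}). Hence $|\psi_R|\le c$ on the unit ball for all $R\ge1$, which means that
\begin{equation}\label{upper}
|\psi(\xi)|\le c(1+|\xi|^\alpha),\qquad\xi\in\R^d.
\end{equation}

\smallskip
{\it Step 2: potentials of convex sets.} Write $U(\cdot)$ and $V(\cdot)$ for the $1$-potential measures of $X$ and of the stable process, started at $0$. If $D$ is a symmetric convex body, then
\[
2^{-d}m(D)1_D(x)\le m(D\cap(D+x))\le m(D)1_{2D}(x).
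\]
So (\ref{two}) with $\rho=1_D\cdot m$ yields $U(D)\le2^d\kappa V(2D)$ and $V(D)\le2^d\kappa U(2D)$. On bounded sets the density of $V$ is comparable to $|x|^{\alpha-d}$. Therefore
\begin{equation}\label{convex}
U(D)\asymp\int_D|x|^{\alpha-d}\,dx
\end{equation}
uniformly over the symmetric convex bodies $D\subset\{|x|\le2\}$.

\smallskip
{\it Step 3: the lower bound.} Suppose that $R_n:=|\xi_n|\to\infty$, $R_n\ge1$, and $\re\psi(\xi_n)=o(R_n^\alpha)$. Let $O_n$ be an orthogonal map with $O_n\xi_n=R_ne_1$, and consider the L\'evy processes
\[
X^n_t:=R_nO_nX_{t/R_n^\alpha},
\]
started at $0$. By (\ref{upper}) their exponents satisfy $|\psi_n(\eta)|\le c(R_n^{-\alpha}+|\eta|^\alpha)$. The truncation inequality for characteristic functions shows that the laws of $X^n_1$ are tight. Passing to a subsequence, we find a L\'evy process $Z$ with exponent $\psi_\infty=\lim\psi_n$ such that $X^n_t\to Z_t$ in law for each $t$. We have
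\begin{equation}\label{tail}
|\psi_\infty(\eta)|\le c|\eta|^\alpha,\qquad\mbox{hence}\qquad\PP(|Z_t|\ge r)\le c\,t\,r^{-\alpha}.
\end{equation}
Moreover $\re\psi_\infty(e_1)=0$. So the first coordinate of $Z$ has no Gaussian part and its L\'evy measure is carried by $2\pi\Z$. It is thus of the form $bt+J_t$, where $b\in\R$ and $J$ is a compound Poisson process on $2\pi\Z$, possibly zero. If $\alpha<1$, then (\ref{tail}) forces $b=0$.

For $0<r\le2$ and $0<\delta\le1$ put
\[
D(r,\delta):=\{|x|\le r,\ |x_1|\le\delta r\},\qquad\omega(\delta):=\int_{D(1,\delta)}|x|^{\alpha-d}\,dx,
\]
and let $U_n(\cdot):=\int_0^\infty e^{-t/R_n^\alpha}\,\PP(X^n_t\in\cdot)\,dt$. Rescaling (\ref{convex}) gives
\begin{equation}\label{slab}
U_n(D(r,\delta))\asymp r^\alpha\omega(\delta).
\end{equation}

{\it First case: $b=0$ or $\alpha>1$.} By (\ref{tail}) there is $c_4$ such that $\PP(|Z_t|\ge r)\le1/4$ for $t\le c_4r^\alpha$. Given $\delta$, choose $r$ so small that $|b|t<\delta r$ and $\PP(J_t\ne0)\le1/4$ for these $t$. Then $Z_t$ lies in the interior of $D(r,\delta)$ with probability at least $1/2$. Fatou's lemma and (\ref{slab}) give
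\[
c_4r^\alpha/2\le\liminf_nU_n(D(r,\delta))\le c\,r^\alpha\omega(\delta).
\]
This is impossible, because $\omega(\delta)\to0$ as $\delta\to0$.

{\it Second case: $b\ne0$ and $\alpha=1$.} Then $d\ge2$, and $\omega(\delta)/\delta\to\infty$ as $\delta\to0$, since $|x|^{1-d}$ is not integrable near $0$ on a hyperplane. Let $D:=D(1,\delta)$. Put $T_1:=0$, $T_{k+1}:=\inf\{t\ge T_k+1\,|\,X^n_t\in D\}$, and $s_n:=\EE\big(\sum_ke^{-T_k/R_n}\big)$. The intervals $[T_k,T_k+1)$ are disjoint and contain all the visits of $X^n$ to $D$. By the strong Markov property,
\[
U_n(D)\le s_n\int_0^1\PP(X^n_t\in2D)\,dt,\qquad U_n(D(2,1))\ge e^{-1}s_n\int_0^1\PP(|X^n_t|<1)\,dt.
\]
The second inequality and (\ref{slab}) give $\limsup_ns_n\le c$. The first one and (\ref{slab}) then give
\[
\omega(\delta)\le c\int_0^1\PP(|bt+J_t|\le2\delta)\,dt\le c\int_0^11_{\{\dist(bt,2\pi\Z)\le2\delta\}}\,dt\le c_5\delta,
\]
which is again impossible.

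Hence $\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}\re\psi(\xi)>0$. Together with (\ref{upper}) this is $(ii)$.
\end{proof}

\begin{rem}
The condition $\alpha<d$ cannot be dropped. On the line, all symmetric stable processes of index $\alpha>1$ hit points, so they have the same polar sets.
\end{rem}

\subsection{Standardness and quasi-regularity of generalized Dirichlet forms}\label{3.3}

We now take up the setting of \cite{BT}. Let $\mu$ be a $\sigma$-finite measure of full support on $E$, and $\lambda$ a probability equivalent to $\mu$. Null sets and almost sure statements refer to the initial law $\lambda$. Let $X$ and $Y$ be Borel right processes on $E$, and assume that $Y$ is associated with a semi-Dirichlet form on $L^2(E,\mu)$.

An {\it $X$-nest} is an increasing sequence of closed sets $F_n$ such that $\lim_nD_{E\setminus F_n}\ge\zeta$ a.s. for $X$; a $Y$-nest is defined in the same way. These are the $c^\beta_\lambda$-nests and the $\mathrm{cap}^\beta_\lambda$-nests of \cite{BT}. The process $X$ is {\it $\mu$-standard} if a.s. it has left limits in $E$ on $(0,\zeta)$, and $X_{T_n}\to X_T$ a.s. on $\{T<\zeta\}$ for all stopping times $T_n\nearrow T$. We write $A^r$ for the set of points which are regular for $A$ with respect to $Y$. We use two known results.
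\begin{itemize}
\item[(K1)] The semipolar sets of $Y$ are $Y$-null (\cite{Fi01}, \cite[Corollary 7.5.20]{BB}). In particular $K\setminus K^r$ is $Y$-null for every compact set $K$.
\item[(K2)] Suppose that every $Y$-nest is an $X$-nest, and that every bounded $1$-excessive function of $X$ is $Y$-finely continuous outside a $Y$-null set. Then $X$ is $\mu$-standard and its resolvent maps bounded Borel functions to quasi-continuous functions \cite[Theorem 2.7(ii)]{BT}. If $X$ is associated with a generalized Dirichlet form on $L^2(E,\mu)$, these conclusions imply that the form is quasi-regular (see the proofs of Theorem 3.3(ii) and Corollary 3.10 in \cite{BT}).
\end{itemize}
Concerning (K2), recall that every $Y$-null set is contained in a $\lambda$-inessential one, that is, a null set with absorbing complement \cite[p. 168]{BB}. So the second hypothesis is condition $(B2)$ of \cite{BT} with $u_o=1$, and it is not affected by changing a function on a $Y$-null set.

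We consider the following condition on $Y$. It holds, for instance, for uniformly elliptic diffusions in divergence form on $\R^d$, $d\ge2$.
\begin{itemize}
\item[(N)] No point is regular for itself, that is, $x\notin\{x\}^r$ for all $x\in E$.
\end{itemize}

The next lemma is the case of Theorem \ref{minmax} in which the gauge is a measure; compare \cite{DFM} and \cite{FK}.

\begin{lemma}\label{negl}
Assume (N), and let $\nu$ be a finite measure on $E$. Every $B\in\cb$ contains a Borel set $N$ such that $\nu(N)=0$ and $D_N=D_B$ a.s. for $Y$.
\end{lemma}

\begin{proof}
We show that every set dominated by $\nu$ is $Y$-null. Theorem \ref{minmax} then gives $N\subset B$ with $\nu(N)=0$ and $\EE^\lambda(e^{-D_N})=\EE^\lambda(e^{-D_B})$, which is the assertion.

By (F1) it suffices to consider a compact set $K$ such that $C^Y_\lambda\le n\nu$ on its Borel subsets. For any finite Borel partition of $K$, the expected number of cells visited by $Y$ before $\tau$ is at most $n\nu(K)$. Letting the mesh tend to $0$ and using Fatou's lemma, we see that a.s. $Y$ visits only finitely many points of $K$ before $\tau$. On the other hand, by (N) and right continuity, the process started at $x\in K^r$ a.s. visits infinitely many points of $K$ in every initial time interval. By (K1), $Y_{D_K}\in K^r$ a.s. on $\Omega_K$. The strong Markov property now gives $C^Y_\lambda(K)=0$.
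\end{proof}

\begin{thm}\label{standard}
Assume that $Y$ satisfies (N), that $X$ a.s. has left limits in $E$ on $(0,\zeta)$, and that $X$ and $Y$ have the same nests. Then the following assertions hold.
\begin{itemize}
\item[(i)] $X$ is $\mu$-standard, and its resolvent maps bounded Borel functions to quasi-continuous functions.
\item[(ii)] If $X$ is associated with a generalized Dirichlet form on $L^2(E,\mu)$, then this form is quasi-regular.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Xi$ be the closure of $\{X_t\,|\,t\le\tau\}$ if $\tau<\zeta$, and $\Xi:=\emptyset$ otherwise. This is a random compact subset of $E$. By Choquet's capacitability theorem, $\bar c(A):=\PP^\lambda(\Xi\cap A\ne\emptyset)$ satisfies $\bar c(A)=\inf\{\bar c(G)\,|\,G\supset A\mbox{ open}\}$ for $A\in\cb$. We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $K$ and $B_n$, $n\ge1$, be Borel sets. If a.s. $\Xi$ meets only finitely many $B_n$, and $D_{B_n}\le D_K$ a.s. for $Y$ for every $n$, then $K$ is $Y$-null.
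\end{itemize}
Indeed, $\bar c(B_n)\to0$. Passing to a subsequence, we find open sets $G_n\supset B_n$ with $\bar c(G_n)\le2^{-n}$. For the closed sets $F_k:=E\setminus\bigcup_{n\ge k}G_n$, the process $X$ satisfies $\PP^\lambda(D_{E\setminus F_k}<\tau<\zeta)\le2^{1-k}$. So $(F_k)$ is an $X$-nest, hence a $Y$-nest. For $Y$ we have $D_{E\setminus F_k}\le D_K$ for all $k$, so $D_K\ge\zeta$ a.s. This proves $(*)$.

Let $u$ be a bounded $1$-excessive function of $X$. By (K2) it suffices to show that $u$ is $Y$-finely continuous outside a $Y$-null set. The process $(X_t,u(X_t))$ is a.s. c\`adl\`ag on $[0,\zeta)$. Its set of jump times $\mathcal J\subset(0,\zeta)$ is exhausted by countably many random times $S_k$. Let $\nu$ be the sum over $k$ of $2^{-k}$ times the laws of $X_{S_k}$ and $X_{S_k-}$ on $\{S_k<\zeta\}$. Then for every Borel set $N$ with $\nu(N)=0$, almost surely
\begin{equation}\label{nojump}
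X_t\notin N\quad\mbox{and}\quad X_{t-}\notin N\qquad\mbox{for all }t\in\mathcal J.
\end{equation}

Let $B$ be an $X$-null Borel set and let $N\subset B$ be given by Lemma \ref{negl}. By (\ref{nojump}), $\Xi$ a.s. misses $N$. So $(*)$ with $B_n=N$ and $K=B$ shows that $B$ is $Y$-null. By (F3) we may therefore change $u$ on a set which is null for both processes, and assume that $u$ is Borel.

Let $a$ be rational and let $F$ be one of the sets $\{u\ge a\}$ and $\{u\le a\}$. We claim that $F^r\setminus F$ is $Y$-null. This set is nearly Borel for $Y$. If it is not null, then by Lemma \ref{negl} and (F1) it contains a compact set $K$ which is not $Y$-null and has $\nu(K)=0$. Let $O_n:=\{x\,|\dist(x,K)<1/n\}$ for a compatible metric. Every point of $K$ is regular for $F\cap O_n$. So by Lemma \ref{negl} there are Borel sets $B_n\subset F\cap O_n$ with $\nu(B_n)=0$ and
\[
D_{B_n}=D_{F\cap O_n}\le D_K\qquad\mbox{a.s. for }Y.
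\]
Consider a path of $X$ for which (\ref{nojump}) holds with $N=K\cup\bigcup_nB_n$, and suppose that $\Xi$ meets infinitely many $B_n$. Every point of $\Xi$ is a value $X_t$ with $t\le\tau$, or a left limit at a time of $\mathcal J$. Hence, along a subsequence, there are $t_n\le\tau<\zeta$ with $X_{t_n}\in B_n$ and $t_n\to t$. Then $X_t\in K$ or $X_{t-}\in K$, so $t\notin\mathcal J$ by (\ref{nojump}). Both $X$ and $u(X)$ are thus continuous at $t$, which gives $X_t\in K\cap F=\emptyset$. This contradiction shows that a.s. $\Xi$ meets only finitely many $B_n$. By $(*)$, $K$ is $Y$-null, contrary to its choice. The claim is proved.

Let $x$ lie outside the countably many null sets $F^r\setminus F$. If $a<u(x)<a'$ with $a,a'$ rational, then $x$ is regular neither for $\{u\le a\}$ nor for $\{u\ge a'\}$. So $u$ is $Y$-finely continuous at $x$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(a)] In \cite[Theorem 3.3]{BT} the two processes also have the same nests (by $(A2)$ and Lemma 3.2 there), and the forms are in addition related by the conditions $(C1)$ and $(C2)$. Theorem \ref{standard} needs no relation between the forms, and in $(i)$ no form for $X$ at all. It does assume (N) and the existence of left limits, so it does not contain that result.
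\item[(b)] Condition (N) cannot be omitted. Let $Y$ be Brownian motion on $\R$. Let $X$ be the uniform motion to the right which, on reaching $0$ from the left, jumps to $1$ with probability $1/2$. For both processes, $(F_n)$ is a nest if and only if every bounded set is eventually contained in $F_n$. However, $X$ jumps at a predictable time with positive probability, so it is not standard.
\end{itemize}
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Be} J. Bertoin, {\it L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BB} L. Beznea and N. Boboc, {\it Potential Theory and Right Processes}, Kluwer, 2004.

\bibitem{BT} L. Beznea and G. Trutnau, On the quasi-regularity of non-sectorial Dirichlet forms by processes having the same polar sets, {\it J. Math. Anal. Appl.} {\bf 384} (2011), 33--48.

\bibitem{Ca} L. Carleson, {\it Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

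\bibitem{CW} K.L. Chung and J.B. Walsh, To reverse a Markov process, {\it Acta Math.} {\bf 123} (1969), 225--251.

\bibitem{DFM} C. Dellacherie, D. Feyel and G. Mokobodzki, Int\'egrales de capacit\'es fortement sous-additives, {\it S\'eminaire de Probabilit\'es XVI}, Lecture Notes in Math. 920, Springer, 1982.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, {\it Probabilit\'es et potentiel}, Chapitres I--IV and V--VIII, Hermann, 1975 and 1980.

\bibitem{Fi99} P.J. Fitzsimmons, Markov processes with equal capacities, {\it J. Theoret. Probab.} {\bf 12} (1999), 271--292.

\bibitem{Fi01} P.J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, {\it Potential Anal.} {\bf 15} (2001), 151--185.

\bibitem{FG} P.J. Fitzsimmons and R.K. Getoor, A fine domination principle for excessive measures, {\it Math. Z.} {\bf 207} (1991), 137--151.

\bibitem{FK} P.J. Fitzsimmons and M. Kanda, On Choquet's dichotomy of capacity for Markov processes, {\it Ann. Probab.} {\bf 20} (1992), 342--349.

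\bibitem{Ge} R.K. Getoor, {\it Markov Processes: Ray Processes and Right Processes}, Lecture Notes in Math. 440, Springer, 1975.

\bibitem{HN} W. Hansen and I. Netuka, Unavoidable sets and harmonic measures living on small sets, {\it Proc. London Math. Soc.} {\bf 109} (2014), 1601--1629.

\bibitem{Hs} K. Hansson, Imbedding theorems of Sobolev type in potential theory, {\it Math. Scand.} {\bf 45} (1979), 77--102.

\bibitem{Ha} J. Hawkes, Potential theory of L\'evy processes, {\it Proc. London Math. Soc.} {\bf 38} (1979), 335--352.

\bibitem{Ka} M. Kanda, Two theorems on capacity for Markov processes with stationary independent increments, {\it Z. Wahrsch. Verw. Gebiete} {\bf 35} (1976), 159--165.

\bibitem{Ke} A.S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mo} G. Mokobodzki, Domination d'une mesure par une capacit\'e, and Ensembles \`a coupes d\'enombrables et capacit\'es domin\'ees par une mesure, {\it S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, Springer, 1978.

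\bibitem{Or} S. Orey, Polar sets for processes with stationary independent increments, in {\it Markov Processes and Potential Theory}, Wiley, 1967, 117--126.

\bibitem{Pe} Y. Peres, Intersection-equivalence of Brownian paths and certain branching processes, {\it Comm. Math. Phys.} {\bf 177} (1996), 417--434.

\bibitem{Sh} M. Sharpe, {\it General Theory of Markov Processes}, Academic Press, 1988.

\bibitem{Si} M. Sion, On capacitability and measurability, {\it Ann. Inst. Fourier} {\bf 13} (1963), 83--98.

\bibitem{St} W. Stannat, The theory of generalized Dirichlet forms and its applications in analysis and stochastics, {\it Mem. Amer. Math. Soc.} {\bf 142} (1999), no. 678.

\bibitem{Ta} S.J. Taylor, On the connexion between Hausdorff measures and generalized capacity, {\it Proc. Cambridge Philos. Soc.} {\bf 57} (1961), 524--531.

\bibitem{Za} J. Zapletal, {\it Forcing Idealized}, Cambridge University Press, 2008.

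\end{thebibliography}

\end{document}
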